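\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{case}{Case}
\newtheorem{rem}[equation]{Remark}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\cY}{\mathsf{Y}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximizing Edge-Coloured Paths is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide, given a path whose edges are coloured with four colours, whether its density in large edge-coloured graphs is maximized by a random colouring. The same holds for disjoint unions of paths with three colours. We also show that the red/blue semi-inducibility problem is undecidable for forests. Thus, the multicolour extension of the theory of alternating paths suggested by Chen, Clemen and Noel has no general solution, even for paths. The proof encodes a Diophantine equation in the second-order behaviour of path densities near regular colourings.
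\end{abstract}

\section{Introduction}

Let $H$ be a graph whose edges are coloured. How many copies of $H$ can an edge-coloured graph on $n$ vertices contain? Basit et al.~\cite{Basit} posed this question for any number of colours, and named the red/blue case the \emph{semi-inducibility problem}. Red/blue results are now known for alternating paths~\cite{Basit,CCN}, for alternating cycles of length six or of length divisible by four~\cite{Basit,ChenNoel}, and for many small graphs~\cite{Balogh,BodnarPikhurko,Deng}. A recurring theme is to determine when a random colouring is optimal.

To be precise, a \emph{homomorphism} between edge-coloured graphs $H$ and $G$ is a map $V(H)\to V(G)$ that sends each edge to an edge of the same colour, and $t(H,G)$ is the proportion of all maps $V(H)\to V(G)$ that are homomorphisms. Suppose that $H$ has $e(H)$ edges, of which $e_c(H)$ have colour $c$. We call $H$ \emph{random-extremal} if
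\begin{equation}\label{eq:random}
t(H,G)\leq \prod_c\left(\frac{e_c(H)}{e(H)}\right)^{e_c(H)}
\end{equation}
for every edge-coloured graph $G$. The right side is attained asymptotically by giving each edge of a large clique colour $c$ with probability $e_c(H)/e(H)$, independently.

\begin{thm}[Basit et al.~\cite{Basit}; Chen, Clemen and Noel~\cite{CCN}]
Every red/blue alternating path is random-extremal.
\end{thm}

Chen, Clemen and Noel proved the odd case with an entropy argument whose parameters were found by linear programming. They went on to ask which red/blue trees satisfy \eqref{eq:random}, and proposed extending the theory to forests, and to paths and trees with more colours. One might hope for a complete answer at least for paths, since pure binomial inequalities between numbers of uncoloured walks can be decided by linear programming~\cite{BR}. Our main result shows that there is no such answer.

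\begin{thm}\label{thm:path}
There is no algorithm which, given a path whose edges are coloured with four colours, decides whether it is random-extremal.
\end{thm}

The paths that violate \eqref{eq:random} can be listed by searching over all $G$, so the random-extremal paths cannot be listed. Hence every sound method of proof with finite, mechanically checkable certificates fails on some random-extremal path. This applies to entropy certificates of the kind used in~\cite{CCN,KR}, to flag algebras, and to ZFC if it is consistent. It also follows that the order of the smallest $G$ violating \eqref{eq:random} is not bounded by any computable function of the length of the path.

Fewer colours suffice if $H$ may be disconnected. A \emph{linear forest} is a disjoint union of paths.

\begin{thm}\label{thm:three}
There is no algorithm which, given a linear forest whose edges are coloured with three colours, decides whether it is random-extremal.
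\end{thm}

\begin{thm}\label{thm:two}
There is no algorithm which, given a red/blue forest $H$ of maximum degree at most four and a rational number $\alpha$, decides whether $t(H,G)\leq\alpha$ for every edge-coloured graph $G$.
\end{thm}

The closest earlier result is the theorem of Hatami and Norine~\cite{HN} that linear inequalities between homomorphism densities are undecidable. It has been extended to weighted graphs~\cite{BRW} and to tournaments~\cite{CLMW}; see also~\cite{LiLiu} for computability in hypergraph Tur\'an theory. From~\cite{HN} we take the plan of reducing from Hilbert's tenth problem by forcing certain quantities to be near reciprocals of integers. The instances in~\cite{HN,BRW,CLMW} are signed combinations of graphs that contain many cycles. In Theorem~\ref{thm:path}, the instance is one path, and there are no coefficients or thresholds to choose.

In Section~\ref{sec:sketch}, we state our key lemma, outline the argument and deduce Theorem~\ref{thm:three} as a warm-up. In Section~\ref{sec:glue}, we derive Theorem~\ref{thm:path} from the same lemma. The lemma is proved in Section~\ref{sec:construction}, and Section~\ref{sec:conclusion} lists some open problems. The deduction of Theorem~\ref{thm:two} is in an appendix.

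\section{Proof Sketch and Warm-Up}\label{sec:sketch}

A \emph{graphon} is a symmetric measurable function $[0,1]^2\to[0,1]$, and a \emph{colouring} is a family $W=(W_c)$ of graphons, one for each colour, with $\sum_cW_c=1$. The density $t(H,W)$ is the integral of $\prod_{uv\in E(H)}W_{c(uv)}(x_u,x_v)$. It is standard~\cite{Lovasz} that $t(H,\cdot)$ has the same supremum over colourings as over edge-coloured graphs, so we work with colourings.

We identify a kernel with its integral operator on real $L^2[0,1]$. Norms are $L^2$ or operator norms unless marked otherwise, and $\preceq$ is the usual order on self-adjoint operators. We write $\one$ for the constant function $1$ and $J$ for the orthogonal projection onto it. Given positive numbers $p_c$ with sum $1$, define
\[P_c:=W_c/p_c,\qquad \delta_c:=P_c\one-\one,\qquad z_c:=\ip{\one}{\delta_c},\qquad D^2:=\sum_c\|\delta_c\|^2.\]
Note that $\sum_cp_cP_c=J$. We view a coloured path as a word $w=w_1\cdots w_k$ and set
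\[P_w:=P_{w_1}\cdots P_{w_k},\qquad p_w:=p_{w_1}\cdots p_{w_k},\qquad Z_w:=\ip{\one}{P_w\one}=t(w,W)/p_w.\]
If the colours occur in $w$ in the proportions $p_c$, then $w$ is random-extremal if and only if $Z_w\leq1$ for every colouring. Telescoping from both ends gives
\begin{equation}\label{eq:expand}
Z_w=1+\sum_iz_{w_i}+\sum_{i<j}\ip{\delta_{w_i}}{P_{w_{i+1}}\cdots P_{w_{j-1}}\delta_{w_j}}.
\end{equation}

Thus, all \emph{regular} colourings, meaning those with $D=0$, tie with the random one. If a regular colouring is slightly perturbed, however, then the last sum in \eqref{eq:expand} depends on its internal structure. We will use this structure to store a solution of a Diophantine equation.

By Matiyasevich's theorem~\cite{Mat}, no algorithm decides whether a polynomial $F\in\mathbb{Z}[x_1,\dots,x_r]$ has an integer zero. Fix such an $F$, of degree $d\geq1$. After replacing each variable by a difference of two variables, we may assume that if $F$ has an integer zero, then it has one in positive integers. In that case we call $F$ \emph{solvable}.

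\begin{rem}
Throughout, constants (including those in $O(\cdot)$) may depend on $F$ but not on the colouring, and can be computed from $F$ without knowing whether it is solvable. They all come from explicit estimates, apart from one use of the \L ojasiewicz inequality which we discuss where it occurs. Statements about a parameter $\varepsilon\to0^+$ are exempt from this convention: their constants may depend on a zero of $F$, and are not used in any construction.
\end{rem}

Choose $n\geq44r$ such that $4\mid n$ and $n-1$ is prime, and put $m:=n/2$. Let
\[\II:=\{0,1,\dots,m\}\cup\{1',3',4',\dots,m'\},\qquad \KK:=\{0,1'\}\cup\{1,\dots,m\},\]
so that $|\II|=n$. Let $\sigma$ be the involution of $\II$ that fixes $0$ and $2$ and swaps every other $i$ with $i'$. Let $A$ be the symmetric matrix indexed by $\II$ whose non-zero entries are, up to symmetry,
\[A_{0,1'}=1,\qquad A_{1,1}=A_{m,m}=A_{i,i+1}=1/2\quad(1\leq i<m).\]
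An \emph{equipartition} is a partition $(V_x)_{x\in\II}$ of $[0,1]$ into sets of measure $1/n$. Given one, we write $\one_x$ for the indicator of $V_x$, and $a:=\one_0-\one_{1'}$.

\begin{defn}
A pair of graphons $(W_\cR,W_\cG)$ is a \emph{model} if, for some equipartition,
\begin{itemize}
\item $W_\cG$ is the indicator of $\bigcup_xV_x\times V_{\sigma(x)}$,
\item $W_\cR=A_{x,y}/2$ on $V_x\times V_y$ whenever $x\in\KK$,
\item for distinct $x,y\notin\KK$, we have $W_\cR=0$ on $V_x\times V_y$ unless $x,y\in\{i':i>m/2\}$, and
\item $W_\cR\leq1/2$ and $W_\cR\one=\one/(2n)$.
\end{itemize}
\end{defn}

The two graphons in a model have disjoint supports. The following lemma is the core of the paper.

\begin{lem}\label{lem:key}
From $F$, one can compute integers $K,N\geq2$ and a self-adjoint non-commutative polynomial $q$, with rational coefficients, in self-adjoint variables $P,Q,J$ and variables $X,X^*$, such that the following hold when $P=2nW_\cR$ and $Q=nW_\cG$.
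\begin{enumerate}[(a)]
\item If $F$ is not solvable, then
\[q\preceq\left(KD^2-\|X(Q-J)\|^N\right)I\]
for all graphons $W_\cR,W_\cG$, all operators $X$ with $\|X\|\leq1$, and all $D\geq\max\{\|P\one-\one\|,\|Q\one-\one\|\}$.
\item If $F$ is solvable, then there are a model and $\lambda>0$ such that $qa=\lambda a$ whenever $X$ is a multiple of $J$.
\end{enumerate}
\end{lem}

To use part (b), we perturb the degrees of a model in the direction $a$. Let $U$ be the symmetric kernel that is $-1$ on $V_0\times V_{1'}$, is $2$ on $V_0\times V_1$, is $-2$ on $V_1\times V_1$, and vanishes off these blocks and their transposes. For small $\varepsilon>0$, the kernel $W_\cR+\varepsilon U$ is a graphon whose support is disjoint from that of $W_\cG$. Moreover,
\begin{equation}\label{eq:U}
U\one=a/n\qquad\text{and}\qquad\textstyle\iint U=0.
\end{equation}

The next lemma turns a polynomial inequality into a single forest. Its proof is a tilted form of the usual proof that relative entropy is non-negative.

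\begin{lem}\label{lem:forest}
Let $W^\circ$ be a colouring by positive step functions with rational values and rational part sizes. Let $\Lambda$ be a rational polynomial in densities of edge-coloured forests with $\Lambda(W^\circ)=0$. One can compute an edge-coloured forest $H$ and $\gamma>0$ such that every colouring $W$ satisfies
\[\log\frac{t(H,W)}{t(H,W^\circ)}\leq\gamma\Lambda(W).\]
If $W^\varepsilon$ are colourings in which each forest has density $t(\cdot,W^\circ)+O(\varepsilon^2)$, then equality holds for $W^\varepsilon$ up to $O(\varepsilon^4)$. Ignoring colours, each component of $H$ is a component of a forest appearing in $\Lambda$.
\end{lem}

\begin{proof}
Each monomial of $\Lambda$ is the density of a forest. Let $T$ be the uncoloured disjoint union of these forests, and let $t_\kappa(W)$ be the density of $T$ with edge-colouring $\kappa$. Summing over the colours of an edge has the effect of deleting it. So $\sum_\kappa t_\kappa=1$, and $\Lambda=\sum_\kappa\theta_\kappa t_\kappa$ for some rational $\theta_\kappa$. Choose a rational $\eta>0$ and a positive integer $M$ such that all $n_\kappa:=M(1+\eta\theta_\kappa)t_\kappa(W^\circ)$ are positive integers. Let $H$ consist of $n_\kappa$ copies of $T$ coloured by $\kappa$, for each $\kappa$. Since $\log x\leq x-1$,
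\[\sum_\kappa n_\kappa\log\frac{t_\kappa(W)}{t_\kappa(W^\circ)}\leq M\sum_\kappa(1+\eta\theta_\kappa)\big(t_\kappa(W)-t_\kappa(W^\circ)\big)=M\eta\Lambda(W).\]
The claim about $W^\varepsilon$ holds because $\log x=x-1+O((x-1)^2)$ near $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Use colours $\cR,\cG,\cB$ with $p_\cR=1/(2n)$ and $p_\cG=1/n$, so that $P=P_\cR$ and $Q=P_\cG$. Take $X=0$ and
\[\Lambda:=\ip{\delta_\cR}{q\delta_\cR}-KD^2\|\delta_\cR\|^2.\]
This is a polynomial in path densities. Apply Lemma~\ref{lem:forest} with $W^\circ_c\equiv p_c$ to get a linear forest $H$. For the constant colourings $W_c\equiv p_c(1+z_c)$, the lemma gives $\sum_ce_c(H)\log(1+z_c)\leq O(\sum_cz_c^2)$. Hence $\sum_ce_c(H)z_c=0$ whenever $\sum_cp_cz_c=0$. That is, $e_c(H)/e(H)=p_c$, and the right side of \eqref{eq:random} is $t(H,W^\circ)$.

If $F$ is not solvable, then $\Lambda\leq0$ by Lemma~\ref{lem:key}(a), so $H$ is random-extremal. If $F$ is solvable, take the model from Lemma~\ref{lem:key}(b), add $\varepsilon U$ to $W_\cR$, and let $W_\cB$ be the remainder. By \eqref{eq:U}, we have $\delta_\cR=2\varepsilon a$, all $z_c=0$ and $D=O(\varepsilon)$. So $Z_w=1+O(\varepsilon^2)$ for every $w$ by \eqref{eq:expand}. This is all that the equality case of Lemma~\ref{lem:forest} uses, as $T$ is a linear forest. Since $\Lambda=4\lambda\|a\|^2\varepsilon^2+O(\varepsilon^3)$, the forest $H$ violates \eqref{eq:random} for small $\varepsilon$.
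\end{proof}

Joining the components into one path is more delicate, since the bound is attained exactly and so no error can be tolerated. We will use a fourth colour to build a short word $C$ with $P_C=J$ in the perturbed models, so that $C$ acts there like a gap between components. In other colourings, consecutive components do interact. We control this with the term $\|X(Q-J)\|^N$ in Lemma~\ref{lem:key}, and by arranging the components in the order of a de Bruijn sequence.

The proof of Lemma~\ref{lem:key} has two parts. First, if $\ip{u}{qu}$ is not too negative for a single unit vector $u$, then $W_\cG$ has so many large eigenvalues that it determines an equipartition, and the red edges identify the individual parts. Second, once the parts are known, counts of red walks of length at most three between them can force certain ratios to be close to integers.

\section{From Linear Forests to Paths}\label{sec:glue}

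In this section, we deduce Theorem~\ref{thm:path} from Lemma~\ref{lem:key}. The colours are $\cR,\cG,\cY,\cB$, with
\[p_\cR=\frac1{2n},\qquad p_\cG=\frac1n,\qquad p_\cY=p_\cG+\left(1-\frac2n\right)p_\cR,\]
so that $p_\cB>9/10$. Define
\[C:=\cG\cY\cB\cY\cG,\qquad s:=\|P_C-J\|,\qquad \Delta:=D^2+\sum_c|z_c|.\]
By \eqref{eq:expand}, we have $Z_w=1+O(\Delta)$ for each fixed $w$. Take $X:=W_\cG W_\cY W_\cB W_\cY$ (a product of operators) in Lemma~\ref{lem:key}, and let
\[\Lambda:=\sum_c\ip{\delta_c}{q\delta_c}.\]
Then $\Lambda$ is a rational linear combination of path densities, and $\Lambda=O(D^2)$.

\begin{lem}\label{lem:connector}
There is a constant $\gamma>0$ such that the following hold.
\begin{enumerate}[(a)]
\item If $F$ is not solvable, then $\Lambda\leq-\gamma s^ND^2+O(D^4)$ for every colouring.
\item If $F$ is solvable, then there are colourings $W^\varepsilon$ with $P_C=J$ and $\Delta=O(\varepsilon^2)$ for which $\Lambda/\varepsilon^2$ tends to a positive limit.
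\end{enumerate}
\end{lem}

\begin{proof}
The operator $X(Q-J)$ is a constant multiple of $P_C-P_{\cG\cY\cB\cY}J=P_C-J+O(D)$. Hence $s^N=O(\|X(Q-J)\|^N+D^2)$, and (a) follows from Lemma~\ref{lem:key}(a).

For (b), take the model from Lemma~\ref{lem:key}(b). Let $f$ be $-1$ on $V_i\cup V_{i'}$ for all $i>m/2$, and $1$ elsewhere. Then $f\perp\one$ and $Qf=f$. The only red block on which $f(x)\neq f(y)$ joins $V_{m/2}$ to $V_{m/2+1}$, so $\ip{f}{Pf}=1-2/n$. Put $W_\cY(x,y):=p_\cY(1-f(x)f(y))$, and let $W_\cB$ be the remainder. This is a regular colouring, and
\[p_\cB\ip{f}{P_\cB f}=-p_\cG-(1-2/n)p_\cR+p_\cY=0.\]
As $P_\cY$ has kernel $1-f(x)f(y)$, it follows that $P_{\cY\cB\cY}=J$. Thus $P_C=J$ and $X$ is a multiple of $J$.

Obtain $W^\varepsilon$ by adding $\varepsilon U$ to $W_\cR$ and subtracting it from $W_\cB$. The kernel $U$ has integral zero and is supported where $f=1$, so $P_\cY UP_\cY=0$ and we still have $P_C=J$. All $z_c$ vanish, $\delta_\cG=\delta_\cY=0$, and $\delta_\cR,\delta_\cB$ are fixed non-zero multiples of $\varepsilon a$. Since $qa=\lambda a$ at $\varepsilon=0$, the result follows.
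\end{proof}

Next, we find a random word which behaves, on average, as we would like our path to behave.

\begin{lem}\label{lem:blocks}
One can compute a multiple $L$ of five and a distribution $\nu$ on the words of length $L$, giving every word a positive rational probability, such that the following hold for independent $u,u_1,u_2,\dots$ with distribution $\nu$ and for every colouring.
\begin{enumerate}[(a)]
\item $\E Z_{Cu}=1+\Lambda+O(\Delta^2)$.
\item If $F$ is not solvable, then $\E\sqrt{Z_{Cu_1\cdots Cu_j}}\leq e^{-j\beta/2}$ for all $j\geq1$, where $\beta:=\gamma s^ND^2+D^4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta:=\Lambda-Z_C+1$, so that $\Theta=O(\Delta)$. For some $\ell$, we can write $\Theta=\sum_v\theta(v)t(v,W)$, where $v$ ranges over the words of length $\ell$ and each $\theta(v)$ is rational. Fix a positive integer $B\geq\max_v|\theta(v)|$. Choose a rational polynomial $g$ with $g(0)=0$, $g'(0)=1$ and $|g|\leq1/2$ on $[-B,B]$; a rescaled Chebyshev polynomial of odd degree at least $2B$ will do. For $h\geq\deg g$, expand $g$ in the Bernstein basis:
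\[g(2By-B)=\sum_{i=0}^hg_i\binom hiy^i(1-y)^{h-i}.\]
The $i$th Bernstein coefficient of $y^j$ is $\binom ij/\binom hj=(i/h)^j+O(1/h)$, so we can fix $h$ such that all $|g_i|<1$. For words $v_1,\dots,v_h$ of length $\ell$, let $\kappa(v_1,\dots,v_h)$ be the expectation of $g_S$, where $S$ counts the successes in independent trials with success probabilities $(\theta(v_i)+B)/(2B)$. Then $|\kappa|<1$. Since the numbers $t(v,W)$ form a probability distribution,
\begin{equation}\label{eq:kappa}
\sum_{v_1,\dots,v_h}\big(1+\kappa(v_1,\dots,v_h)\big)\prod_it(v_i,W)=1+g(\Theta).
\end{equation}

Let $M_0$ be an integer to be chosen, and let $\nu$ be the distribution of
\[u={*}\,v_1\,{*}\,v_2\cdots{*}\,v_h\,{*}\,v_1'\,{*}\,v_2'\cdots{*}\,v'_{M_0}\,{*}\cdots{*}.\]
Here $(v_1,\dots,v_h)$ has probability $(1+\kappa(v_1,\dots,v_h))\prod_ip_{v_i}$. These probabilities sum to $1$, by \eqref{eq:kappa} for the colouring $W_c\equiv p_c$. Each $v_i'$ has two letters and each star is one letter, and all of these letters are chosen independently with distribution $(p_c)$. We end with between one and five stars, so that $5\mid L$.

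Averaging over a star replaces it by $J$, and $JP_vJ=Z_vJ$. So \eqref{eq:kappa} gives
\begin{equation}\label{eq:cond}
\E\left[P_u\mid v_1',\dots,v_{M_0}'\right]=(1+g(\Theta))\Big(\prod_iZ_{v_i'}\Big)J.
\end{equation}
As $\E Z_{v_i'}=1$, we get $\E Z_{Cu}=Z_C(1+g(\Theta))=1+\Lambda+O(\Delta^2)$, with a constant independent of $M_0$. This proves (a).

The quantities $z_c=Z_c-1$ and $\|\delta_c\|^2=Z_{cc}-2Z_c+1$ are linear combinations of the numbers $Z_v-1$ with $|v|=2$. Therefore, for some constant $\gamma'>0$,
\[\E\sqrt{Z_{v_i'}}=1-\frac12\sum_{|v|=2}p_v\big(\sqrt{Z_v}-1\big)^2\leq1-\gamma'\Delta^2.\]
Condition on all of the words $v_i'$ in $u_1,\dots,u_j$, and apply Jensen's inequality and \eqref{eq:cond}. This yields
\[\E\sqrt{Z_{Cu_1\cdots Cu_j}}\leq\big(1+\Lambda+O(\Delta^2)\big)^{j/2}\big(1-\gamma'\Delta^2\big)^{M_0j}.\]
Since $D^4\leq\Delta^2$, part (b) follows from Lemma~\ref{lem:connector}(a) once $M_0$ is large enough.
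\end{proof}

It remains to replace the random word by a fixed one.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
A \emph{block} is a word $b=Cu$ with $|u|=L$, and a \emph{random block} is one in which $u$ has distribution $\nu$. Let $b^\circ$ be the block that consists of copies of $C$; it is a palindrome. Let $k\geq N$ be a large integer. The constants below do not depend on $k$.

There is a cyclic sequence of $M$ blocks, for some multiple $M$ of $k+1$, in which a uniformly random window of $2k$ consecutive blocks is distributed exactly as $2k$ independent random blocks. As in~\cite{deBruijn}, it is obtained from an Euler tour. Take the digraph on $(2k-1)$-tuples of blocks, and use each $2k$-tuple as an arc with multiplicity proportional to its probability; this digraph is connected and balanced. Cut the cyclic sequence in the middle of a run of $2k$ copies of $b^\circ$, and let $w=b_1\cdots b_M$ be the resulting word.

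For constant colourings, Lemma~\ref{lem:blocks}(a) says that a random block $b$ has $\E\prod_c(1+z_c)^{e_c(b)}=1+O(\sum_cz_c^2)$ whenever $\sum_cp_cz_c=0$ and $z$ is small. So the colours occur in $w$ in the proportions $p_c$. It therefore suffices to show that $Z_w\leq1$ for all colourings if and only if $F$ is not solvable.

If $F$ is solvable, then the colourings of Lemma~\ref{lem:connector}(b) have $P_C=J$, and so $Z_w=\prod_iZ_{b_i}$. Each factor is $1+O(\varepsilon^2)$. By Lemma~\ref{lem:blocks}(a), we have $\log Z_w=M(\Lambda+O(\varepsilon^4))$, which is positive for small $\varepsilon$.

Now suppose that $F$ is not solvable, and fix a colouring. Let $D_0>0$ be a small constant.

\begin{case}
$D\leq D_0$.
\end{case}

If $\phi$ is a unit eigenfunction of $P_c$ whose eigenvalue has modulus at least $1$, then $|\phi|\leq1/p_c$ pointwise, and so $|\ip{\phi}{P_c\phi}|\leq\ip{\phi^2}{P_c\one}\leq1+D/p_c$. Hence $\|P_c\|\leq1+O(D)$. Since $P_c-J=(I-J)P_c(I-J)+O(D)$, also $\|P_c-J\|\leq1+O(D)$. For blue, the Hilbert--Schmidt norm gives the better bound $\|P_\cB-J\|^2\leq1/p_\cB-1+O(D)\leq1/9+O(D)$. For words of bounded length, $P_{uv}-J=(P_u-J)(P_v-J)+O(D)$. It follows that $s\leq1/3+O(D)$, and that $\|P_b-J\|\leq s+O(D)$ whenever $b$ is a block or the reverse of one.

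For such $b$, and for $x\perp\one$ with $\|x\|\leq1$, we can write
\[P_b(\one+x)=\big(Z_b+\ip{P_b^*\one-\one}{x}\big)\big(\one+S_b(x)\big),\quad\text{where}\quad S_b(x):=\frac{(I-J)\big(P_b\one+(P_b-J)x\big)}{Z_b+\ip{P_b^*\one-\one}{x}}.\]
We have $\|S_b(0)\|=O(D)$, and all of the maps $S_b$ are Lipschitz with a common constant $\rho=s+O(D)$. If $D_0$ is small enough, then $\rho\leq1/2$, the denominators are at least $1/2$, and every composition of these maps sends $0$ to a vector of norm $O(D)$. For any blocks $b_1',\dots,b_j'$,
\begin{equation}\label{eq:logZ}
\log Z_{b_1'\cdots b_j'}=\sum_{i=1}^j\log\left(Z_{b_i'}+\ip{P_{b_i'}^*\one-\one}{S_{b_{i+1}'}\circ\dots\circ S_{b_j'}(0)}\right).
\end{equation}
For $i\leq j-k$, let $\Phi(b_i',\dots,b_{i+k}')$ be the $i$th summand with the composition stopped at $S_{b'_{i+k}}$. It differs from the $i$th summand by $O(\rho^kD^2)$.

First apply \eqref{eq:logZ} to independent random blocks. By Jensen's inequality and Lemma~\ref{lem:blocks}(b), the left side has expectation at most $-j\beta$. Letting $j\to\infty$ gives $\E\Phi\leq-\beta+O(\rho^kD^2)$. Next apply \eqref{eq:logZ} to the word $ww$. The last $M$ summands add up to $\log Z_w$, and the first $M$ correspond to the $M$ cyclic windows of $k+1$ blocks. So
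\[\log Z_{ww}-\log Z_w\leq M\big(-\beta+O(\rho^kD^2)\big).\]
Finally, write $P_w\one=Z_w(\one+x)$ and $P_w^*\one=Z_w(\one+x')$, so that $Z_{ww}=Z_w^2(1+\ip{x}{x'})$. Both $w$ and its reverse begin with $k$ copies of $b^\circ$. Hence $\|x-x'\|=O(\rho^kD)$, and so $\ip{x}{x'}\geq-O(\rho^kD^2)$. We conclude that
\[\log Z_w\leq M\big(-\beta+O(\rho^kD^2)\big).\]
Now $\rho^ND^2=O(s^ND^2+D^4)=O(\beta)$, so $\rho^kD^2=O(2^{-k}\beta)$. Thus $Z_w\leq1$ if $k$ is large enough.

\begin{case}
$D>D_0$.
\end{case}

Split $w$ into $M/(k+1)$ groups of $k+1$ blocks, and delete the edges of the last block in each group. This does not decrease the density. So $Z_w\leq\prod_i\big(O(1)Z_{w^{(i)}}\big)$, where the words $w^{(i)}$ are what remains of the groups. They occupy distinct positions among the $M$ cyclic windows of $k$ blocks. By Lemma~\ref{lem:blocks}(b), the average of $\sqrt{Z_{w^{(i)}}}$ is therefore at most $(k+1)e^{-k\beta/2}$. As $\beta\geq D_0^4$, the AM--GM inequality gives
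\[Z_w\leq\left(O(1)(k+1)^2e^{-kD_0^4}\right)^{M/(k+1)},\]
which is at most $1$ if $k$ is large enough.

A value of $k$ that works in both cases can be computed from $F$, and hence so can $w$. This completes the reduction.
\end{proof}

\section{The Technical Construction}\label{sec:construction}

We now prove Lemma~\ref{lem:key}. Throughout this section, $W_\cR$ and $W_\cG$ are arbitrary graphons, $P=2nW_\cR$ and $Q=nW_\cG$. We start with the arithmetic part. Given an equipartition, let
\[\mu_l(x,y):=n\ip{\one_x}{P^l\one_y}\qquad(x,y\in\II,\ 1\leq l\leq3).\]

\begin{lem}\label{lem:gadget}
One can compute a rational polynomial $\Psi$ in the quantities $\mu_l(x,y)$ with the following properties. If $F$ is not solvable, then $\Psi\leq0$ for every $W_\cR$ and every equipartition. If $F$ is solvable, then $\Psi>0$ for some model.
\end{lem}

\begin{proof}
In this proof, each $V_x$ is a probability space, and $P_{xy}:L^2(V_y)\to L^2(V_x)$ is the corresponding block of $P$. Its kernel is $2W_\cR$. For $S\subseteq\II$, the quantity
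\[v(S):=\sum_{z\in\II}\operatorname{Var}\Big(\sum_{x\in S}P_{zx}\one\Big)=\sum_{x,y\in S}\Big(\mu_2(x,y)-\sum_{z\in\II}\mu_1(x,z)\mu_1(z,y)\Big)\]
is non-negative.

To each variable of $F$, assign its own group of eleven indices from $\{i':i>m/2\}$. Three of them, $\xi_1,\xi_2,\xi_3$, are \emph{hosts}. The other eight are \emph{probes}, and come in pairs $\{\alpha_j,\bar\alpha_j\}$ for $0\leq j\leq3$. The host of the $j$th pair is $\xi_j$, where $\xi_0:=\xi_1$. For a probe $\alpha$ with host $\xi$, let $g_\alpha:=P_{\xi\alpha}\one$, a non-negative function on $V_\xi$. Let $\tau$ be the value of $\mu_1(\xi_1,\xi_2)$ in the first group. Let $e_0$ be the sum, over all groups, of the following non-negative terms:
\begin{itemize}
\item $\mu_1(\alpha,z)$, for each probe $\alpha$ and each $z\in\II$ other than $\alpha$ and its host,
\item $v(\{\xi\})+(\mu_1(\xi,\xi')-\tau)^2$, for each ordered pair of distinct hosts $\xi,\xi'$ in the group,
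\item $v(\{\alpha,\bar\alpha\})+(\mu_1(\alpha,\xi)+\mu_1(\bar\alpha,\xi)-\tau)^2$, for each pair $\{\alpha,\bar\alpha\}$ with host $\xi$.
\end{itemize}
The last two types of terms ensure that
\begin{equation}\label{eq:regular}
\|P_{\xi\xi'}\one-\tau\|=O(\sqrt{e_0})\qquad\text{and}\qquad\|g_\alpha+g_{\bar\alpha}-\tau\|=O(\sqrt{e_0}).
\end{equation}
Let $\alpha,\alpha'$ be distinct probes with hosts $\xi,\xi'$. Expand $\mu_2(\alpha,\alpha')$ and $\mu_3(\alpha,\alpha')$ according to the parts that the walk visits. Walks that use a block of the first type contribute $O(e_0)$. Therefore
\[\mu_2(\alpha,\alpha')=\ip{g_\alpha}{g_{\alpha'}}+O(e_0)\ \text{ if }\xi=\xi',\qquad\mu_3(\alpha,\alpha')=\ip{g_\alpha}{P_{\xi\xi'}g_{\alpha'}}+O(e_0)\ \text{ if }\xi\neq\xi'.\]
Also, $\E g_\alpha=\mu_1(\alpha,\xi)$, and $\|g_\alpha\|^2=\tau\E g_\alpha-\ip{g_\alpha}{g_{\bar\alpha}}+O(\sqrt{e_0})$.

Within a group, write $h_j:=g_{\alpha_j}$ for $1\leq j\leq3$, and $f:=g_{\alpha_0}$, $\bar f:=g_{\bar\alpha_0}$ and $\vartheta:=\E f$. Put $\xi_4:=\xi_1$ and $h_4:=h_1+f-\vartheta$. Let $e_1\geq0$ be the sum, over all groups, of
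\[\E\big[f(\bar f+h_1)\big]+\sum_{j=1}^3\iint P_{\xi_j\xi_{j+1}}(u,u')\big(h_j(u)-h_{j+1}(u')\big)^2\,du\,du'.\]
Expanding the squares and using the estimates above gives a polynomial $\tilde e_1$ in the $\mu_l(x,y)$ with $e_1=\tilde e_1+O(\sqrt{e_0})$. Let $e:=e_0+\tilde e_1^2$. Then $e_1=O(\sqrt e)$, and $e=0$ if $e_0=e_1=0$.

We claim that each group with $\vartheta>0$ satisfies
\begin{equation}\label{eq:integer}
\vartheta^2\operatorname{dist}(\tau/\vartheta,\mathbb{Z})=O(e^{1/4}).
\end{equation}
Let $\varphi(t):=\operatorname{dist}(t,\vartheta\mathbb{Z})$, which is $1$-Lipschitz and $\vartheta$-periodic with $\varphi(0)=0$. By \eqref{eq:regular} and the Cauchy--Schwarz inequality,
\[\tau\,|\E\varphi(h_j)-\E\varphi(h_{j+1})|\leq\iint P_{\xi_j\xi_{j+1}}(u,u')|h_j(u)-h_{j+1}(u')|\,du\,du'+O(\sqrt e)=O(e^{1/4}).\]
Summing over $j$ and using periodicity gives $\tau\,\E[\varphi(h_1+f)-\varphi(h_1)]=O(e^{1/4})$. On the other hand, with $t:=f+\bar f$, we have the pointwise bound
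\[\big|t\big(\varphi(h_1+f)-\varphi(h_1)\big)-f\varphi(t)\big|\leq4f(\bar f+h_1).\]
Indeed, the left side is at most $2tf$, which suffices if $f\leq\bar f$. It also equals $|t(\varphi(h_1+f)-\varphi(t))-t\varphi(h_1)+\bar f\varphi(t)|\leq2t(\bar f+h_1)$, which suffices if $f\geq\bar f$. Take expectations, and replace $t$ by $\tau$ using \eqref{eq:regular}. We get $\vartheta\varphi(\tau)=O(e^{1/4})$, which is \eqref{eq:integer}.

Let $\vartheta_1,\dots,\vartheta_r$ be the values of $\vartheta$ in the $r$ groups, and let $\omega$ be their product. Then $\tilde F:=\omega^dF(\tau/\vartheta_1,\dots,\tau/\vartheta_r)$ is a polynomial in the $\mu_l(x,y)$. Suppose that $F$ is not solvable and $\omega>0$. Each $\tau/\vartheta_i$ is $O(1/\omega)$, and lies within $O(e^{1/4}\omega^{-2})$ of its nearest integer. As $|F|\geq1$ at integer points, the mean value theorem gives $1\leq\omega^{-d}|\tilde F|+O(e^{1/4}\omega^{-d-1})$. So there is a positive integer constant $K_0$ for which
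\[\Psi:=\omega^{4d+4}-K_0\big(\tilde F^2+e\big)\]
is non-positive. It is clearly non-positive when $\omega=0$ as well.

Finally, suppose that $F(k_1,\dots,k_r)=0$ for positive integers $k_i$, and let $\tau:=1/(4\max_ik_i)$. In the $i$th group, split each host into $k:=k_i$ equal sets, labelled $0,\dots,k-1$. Let $h_1,h_2,h_3$ equal $\tau j/k$ on the sets labelled $j$. Let $f$ equal $\tau$ on the subset of $V_{\xi_1}$ labelled $0$, and $0$ elsewhere. Put $g_{\bar\alpha_j}:=\tau-g_{\alpha_j}$, and define $P_{\xi\alpha}(u,u'):=g_\alpha(u)$ for each probe $\alpha$ with host $\xi$. Let $P_{\xi_1\xi_2}$ and $P_{\xi_2\xi_3}$ equal $\tau k$ between sets with equal labels, and let $P_{\xi_3\xi_1}$ equal $\tau k$ between label $j$ in $V_{\xi_3}$ and label $j+1\bmod k$ in $V_{\xi_1}$. All other entries of off-diagonal blocks outside $\KK$ are zero, except as required by symmetry.

The row integrals so far are constant on each part and at most $4\tau\leq1$. We bring them up to $1$ using constant diagonal blocks. All of these kernels are at most $1$, so together with the prescribed blocks on $\KK$ they define a model. In it, $e_0=e_1=0$ and $\vartheta_i=\tau/k_i$. Hence $\Psi=\omega^{4d+4}>0$.
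\end{proof}

Our next task is to recover an equipartition from $P$ and $Q$. We first solve an exact, finite version of this problem. The final step of the proof is a version, for non-negative matrices, of the zero forcing process of~\cite{AIM}. We write $e_x$ for the standard basis vectors of $\mathbb{R}^\II$, and regard $\sigma$ as a permutation matrix.

\begin{lem}\label{lem:rigid}
Let $P',Q'$ be symmetric non-negative $n\times n$ matrices with all row sums $1$. Let $T$ be an orthogonal matrix such that $T\one=\one$, $Q'T=T\sigma$ and $P'Te_x=TAe_x$ for all $x\in\KK$. Then the coordinates can be labelled by $\II$ so that $Q'=\sigma$ and $P'e_x=Ae_x$ for all $x\in\KK$.
\end{lem}

\begin{proof}
The matrix $Q'$ is non-negative and orthogonal, so it is a permutation matrix. The space $\mathcal{A}:=\{v:Q'v=v,\ P'^2v=v\}$ consists of the vectors that are constant on each component of the graph supporting $Q'+P'^2$. If $Tv\in\mathcal{A}$, then $\sigma v=v$ and the restriction of $v$ to $\KK$ is fixed by $A^2$. The graph of $A$ on $\{1,\dots,m\}$ is connected and has a loop, so $v$ is constant there, and hence on $\II\setminus\{0\}$. Conversely, $Te_0\in\mathcal{A}$. Thus $\mathcal{A}$ has dimension two, and $T(e_0-\one/n)$ is a multiple of $\one_S-k\one/n$ for some set $S$ of size $k$ with $0<k<n$.

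The vector $P'\one_S$ has entries in $[0,1]$, and both its sum and its squared norm equal $k$. So its entries are $0$ or $1$, and $j:=\ip{\one_S}{P'\one_S}$ is an integer. Since $A_{0,0}=0$, comparing Rayleigh quotients gives
\[\frac{j-k^2/n}{k-k^2/n}=-\frac1{n-1},\qquad\text{that is,}\qquad(n-1)j=k(k-1).\]
As $n-1$ is prime, $k\in\{1,n-1\}$. The hypotheses are unaffected if we negate $T$ on $\one^\perp$, so we may assume that $Te_0$ is a standard basis vector.

Call $x$ \emph{settled} if $Te_x$ is a standard basis vector. If $x$ is settled, then so is $\sigma(x)$. Suppose that $x\in\KK$ is settled and that exactly one unsettled $y$ has $A_{x,y}>0$. By orthogonality, $Te_y$ vanishes on the coordinates occupied by the settled indices. On the other coordinates, it agrees with $P'Te_x/A_{x,y}$. So $Te_y$ is non-negative with sum $1$ and norm $1$, which means that $y$ is in fact settled. These two rules settle $1',1,2,\dots,m$ in turn, and then all remaining indices. Hence $T$ is a permutation matrix.
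\end{proof}

Given an equipartition, let $b_x:=\one_x-\one/n$, and let $b\otimes a$ denote the operator $u\mapsto\ip{a}{u}b$. Let $\Pi$ be the orthogonal projection onto the span of the $\one_x$. Call a pair $(P,Q)$ of self-adjoint operators a \emph{frame} if $Q$ is as in a model and $\Pi P\one_x=\sum_yA_{x,y}\one_y$ for all $x\in\KK$. Every model gives a frame, and every frame has $Q^2=\Pi$.

\begin{lem}\label{lem:words}
One can compute rational non-commutative polynomials $w_x(P,Q)$, for $x\in\II$, such that $w_x=b_x\otimes a$ in every frame.
\end{lem}

\begin{proof}
Let $\hat P:=Q^2PQ^2$, and let $\chi$ be the characteristic polynomial of the restriction of $A$ to $\{1,\dots,m\}$. Then $\chi(1)=0$ and $\chi(-1)\neq0$. Consider the operator $\chi(\hat P)Q\chi(\hat P)$. It annihilates $\ker\Pi$, the vector $\one_0+\one_{1'}$, and $\one_1,\dots,\one_m$. It also annihilates the span of $\{\one_x:x\notin\KK\}$, since $\hat P$ preserves this span and $Q$ maps it into the span of $\one_1,\dots,\one_m$. Finally, $\hat Pa=-a$ and $Qa=\one_0-\one_1$, so it sends $a$ to $\chi(-1)^2a/2$. Hence it is a non-zero rational multiple of $a\otimes a$.

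Starting from $a$ and $Qa=\one_0-\one_1$, we obtain $\one_0-\one_{i+1}$ as a fixed rational combination of $\hat P(\one_0-\one_i)$ and earlier vectors, for $i=1,\dots,m-1$. Applying $Q$ then gives every $\one_0-\one_{i'}$. Each $b_x$ is a rational combination of these vectors, and the result follows.
\end{proof}

Let $\Sigma$ be the sum of $Y^*Y$ over the following polynomials $Y$:
\begin{gather*}
w_x^*w_y-\tfrac2n\ip{b_x}{b_y}I,\qquad Jw_x,\qquad Xw_x,\qquad Qw_x-w_{\sigma(x)}\qquad(x,y\in\II),\\
Pw_x-\sum_yA_{x,y}w_y\qquad(x\in\KK).
\end{gather*}
The numbers $\ip{b_x}{b_y}$ do not depend on the equipartition. Since $\|a\|^2=2/n$, we have $\Sigma a=0$ in every model when $X$ is a multiple of $J$. We now prove a robust converse.

We use the \L ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR}: if $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|^{N_0}\leq K_1|f|$ for some positive integers $N_0,K_1$. When all data are defined over $\mathbb{Q}$, such integers can be found by search, since each candidate inequality can be tested by Tarski's decision procedure for the real field~\cite{Tarski}.

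\begin{lem}\label{lem:stable}
There is a constant $\theta>0$ with the following property. Let $\|X\|\leq1$, let $u$ be a unit vector, and put $D:=\max\{\|P\one-\one\|,\|Q\one-\one\|\}$ and $\eta^2:=\ip{u}{\Sigma u}+D^2$. Then $\|X(Q-J)\|=O(\eta^\theta)$, and there is an equipartition such that $\|w_x-b_x\otimes a\|=O(\eta^\theta)$ for all $x\in\II$.
\end{lem}

\begin{proof}
We may assume that $\eta$ is smaller than a suitable constant, and we take $\theta\leq1/2$. Each $Y$ in the definition of $\Sigma$ has $\|Yu\|\leq\eta$. Let $f_x:=\sqrt{n/2}\,w_xu+\one/n$. Up to errors of $O(\eta)$, the vectors $\sqrt nf_x$ are orthonormal and satisfy
\begin{equation}\label{eq:fx}
\ip{f_x}{\one}=1/n,\qquad Qf_x=f_{\sigma(x)},\qquad Pf_x=\sum_yA_{x,y}f_y\quad(\text{the last for }x\in\KK).
\end{equation}
In particular, $\|\sum_xf_x-\one\|=O(\sqrt\eta)$. Let $\mathcal{F}$ be the $n$-dimensional span of the $f_x$, and let $\Pi_{\mathcal F}$ be the projection onto it. Then $\|Qv\|\geq(1-O(\eta))\|v\|$ for $v\in\mathcal{F}$, so $Q^2$ has $n$ eigenvalues that are at least $1-O(\eta)$. Computing the Hilbert--Schmidt norm of $Q$ in two ways,
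\[n-O(\eta)+\|Q(I-\Pi_{\mathcal F})\|_{\rm HS}^2\leq n^2\iint W_\cG^2\leq n+O(\eta)-n^2\iint W_\cG(1-W_\cG).\]
Hence
\begin{equation}\label{eq:HS}
\|Q(I-\Pi_{\mathcal F})\|_{\rm HS}^2+\iint W_\cG(1-W_\cG)=O(\eta).
\end{equation}

Let $g_z:=W_\cG(z,\cdot)$, so that $Q^2$ has kernel $n^2\ip{g_z}{g_{z'}}$. Since $\|g_z\|^2\leq(Q\one)(z)/n$,
\[\iint n^2\ip{g_z}{g_{z'}}\|g_z-g_{z'}\|^2\,dz\,dz'\leq\frac2n\ip{Q^2\one}{Q\one}-\frac2{n^2}\|Q^2\|_{\rm HS}^2\leq O(\eta).\]
Choose $z_1,\dots,z_n$ independently and uniformly from $[0,1]$. By this bound, \eqref{eq:HS} and $D\leq\eta$, each of the non-negative quantities
\begin{equation}\label{eq:bad}
\Big|\int g_{z_i}-\frac1n\Big|,\qquad\int g_{z_i}(1-g_{z_i}),\qquad\operatorname{dist}(g_{z_i},\mathcal{F})^2,\qquad\ip{g_{z_i}}{g_{z_j}}\|g_{z_i}-g_{z_j}\|^2
\end{equation}
has expectation $O(\eta)$. By the Cauchy--Binet formula, the expectation of $\det\big(n^2\ip{g_{z_i}}{g_{z_j}}\big)_{i,j}$ is $n!$ times the $n$th elementary symmetric function of the eigenvalues of $Q^2$, and so is at least $2$. This determinant is bounded, so it is at least $1$ with probability bounded away from zero. By Markov's inequality, we can fix the $z_i$ so that it is at least $1$ and all of the quantities in \eqref{eq:bad} are $O(\eta)$.

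The distances $\|g_{z_i}-g_{z_j}\|$ for $i\neq j$ are then bounded away from zero, and so $\ip{g_{z_i}}{g_{z_j}}=O(\eta)$. Thus, the sets $\{g_{z_i}>1/2\}$ have measure $1/n+O(\eta)$ and overlap in measure $O(\eta)$. Changing them on sets of measure $O(\eta)$ gives a partition into sets $V_1,\dots,V_n$ of measure $1/n$, whose indicators are within $O(\sqrt\eta)$ of $\mathcal{F}$. The projection $\Pi$ onto their span has the same rank as $\Pi_{\mathcal F}$, so $\|\Pi-\Pi_{\mathcal F}\|=O(\sqrt\eta)$. By \eqref{eq:HS}, we get $\|Q-\Pi Q\Pi\|=O(\sqrt\eta)$.

Now consider the matrices
\[T_{i,x}:=n\ip{\one_{V_i}}{f_x},\qquad P'_{i,j}:=n\ip{\one_{V_i}}{P\one_{V_j}},\qquad Q'_{i,j}:=n\ip{\one_{V_i}}{Q\one_{V_j}}.\]
Their entries lie in $[-2,2]$, and $P',Q'$ are symmetric and non-negative. Such triples form a compact semialgebraic set. By \eqref{eq:fx}, our triple satisfies all of the equations in the hypothesis of Lemma~\ref{lem:rigid} up to $O(\sqrt\eta)$. By the \L ojasiewicz inequality, it lies within $O(\eta^\theta)$ of an exact solution, for some constant $\theta>0$. Label the parts by $\II$ using Lemma~\ref{lem:rigid} for that solution. Then $(P,Q)$ is within $O(\eta^\theta)$ of a frame $(P^\circ,Q^\circ)$, and Lemma~\ref{lem:words} gives $w_x=b_x\otimes a+O(\eta^\theta)$.

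Lastly, $\|w_xu\|^2=\frac2n\|b_x\|^2+O(\eta)$, so $\ip{a}{u}^2=2/n+O(\eta^\theta)$. As $\|Xw_xu\|\leq\eta$, it follows that $\|Xb_x\|=O(\eta^\theta)$ for all $x$. The $b_x$ span the range of $Q^\circ-J$, and so $\|X(Q-J)\|=O(\eta^\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $E:=\frac n2(w_0-w_{1'})$. In a frame, $E$ is the orthogonal projection $E_a$ onto $a$. In the polynomial $\Psi$ of Lemma~\ref{lem:gadget}, order the factors of each monomial arbitrarily, multiply the constant term by $E$, and replace each $\mu_l(x,y)$ by
\[\frac{n^2}2w_x^*P^lw_y+\frac1nE.\]
Let $\psi$ be the self-adjoint part of the result. Note that $\mu_l(x,y)=n\ip{b_x}{P^lb_y}+1/n+O(\|P\one-\one\|)$. Hence $\psi=\Psi E_a$ in every model, and $\psi=\Psi E_a+O(\eta^\theta)$ in the setting of Lemma~\ref{lem:stable}, where $\Psi$ and $E_a$ refer to the equipartition given by that lemma.

Fix an odd integer $N\geq2/\theta$. Suppose that $F$ is not solvable, and let $u$, $D$ and $\eta$ be as in Lemma~\ref{lem:stable}. Since $\Psi\leq0$, we have $\psi\preceq O(\eta^\theta)I$. As $N$ is odd and $\eta=O(1)$, there is a positive integer constant $K_2$ such that
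\[\psi^N\preceq K_2\eta^2I\qquad\text{and}\qquad\|X(Q-J)\|^N\leq K_2\eta^2.\]
Define $K:=2K_2$ and $q:=\psi^N-K\Sigma$. Then
\[\ip{u}{qu}\leq K_2\eta^2-2K_2(\eta^2-D^2)\leq KD^2-\|X(Q-J)\|^N.\]
This holds for every unit vector $u$, which proves (a). If $F$ is solvable, then the model from Lemma~\ref{lem:gadget} has $\Sigma a=0$ and $\psi a=\Psi a$ with $\Psi>0$. So (b) holds with $\lambda=\Psi^N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We do not know whether four colours are needed in Theorem~\ref{thm:path}. The fourth colour served only to provide the word $C$ in Lemma~\ref{lem:connector}. In view of Theorem~\ref{thm:three}, we expect that three are enough.

Our results also leave open whether one can recognize the random-extremal red/blue trees, which is the class that was singled out in~\cite{CCN}. The threshold in Theorem~\ref{thm:two} is the density of $H$ in a colouring with two different degrees, rather than the random bound. For red/blue paths, there is a reason that our approach stops. On $\one^\perp$, the two operators of a regular red/blue colouring are multiples of each other, so the quadratic form in \eqref{eq:expand} is described by a polynomial in one variable. It would be interesting to know whether the random-extremal red/blue paths have an effective characterization.

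Finally, the paths in Theorem~\ref{thm:path} are very long and use the colours in very unequal proportions. Is the problem still undecidable for properly coloured paths, or for paths that use each colour equally often?

\appendix

\section{Forests with Two Colours}

Pendant edges allow a forest to distinguish vertices of different degrees. We use this to store both graphons of Lemma~\ref{lem:key} in different blocks of a single red graphon.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We identify a red/blue colouring with its red graphon $W$. Split $[0,1]$ into halves $\Omega_0$ and $\Omega_1$, and let $W^\circ$ be $1/(2n)$ on $\Omega_0\times\Omega_0$ and $1/n$ elsewhere. For any $W$, define the functions $\pi:=4-4nW\one$ and $\bar\pi:=1-\pi$, and let
\[\zeta:=\|\pi\bar\pi\|^2+\Big(\int\pi-\frac12\Big)^2+\big\|4nW\pi-2+\pi\big\|^2,\]
where $W\pi$ is the operator $W$ applied to $\pi$. For $W^\circ$, the function $\pi$ is the indicator of $\Omega_0$ and $\zeta=0$. Writing $M_\pi$ for multiplication by $\pi$, let $\tilde q$ be the value of $q$ at
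\[P=4nM_\pi WM_\pi,\qquad Q=8n^3M_\pi WM_{\bar\pi}WM_{\bar\pi}WM_\pi,\qquad X=0,\]
with $2\,\pi\otimes\pi$ in place of $J$. For an integer constant $K_3$ to be chosen, put
\[\Lambda:=\ip{\pi\bar\pi}{\tilde q^{\,5}(\pi\bar\pi)}-K_3\zeta\|\pi\bar\pi\|^2.\]
Each factor $\pi$ or $\bar\pi$ contributes at most one pendant edge. So $\Lambda$ is a polynomial in densities of forests of maximum degree at most four, and $\Lambda(W^\circ)=0$. Let $H$ be given by Lemma~\ref{lem:forest}, and let $\alpha:=t(H,W^\circ)$.

Suppose that $F$ is not solvable, and let $W$ be any graphon. Since $\operatorname{dist}(\pi,\{0,1\})\leq2|\pi\bar\pi|$ pointwise, $\pi$ is within $O(\zeta^{1/4})$ in $L^2$ of the indicator of a set of measure $1/2$. After a measure-preserving rearrangement, we may take this set to be $\Omega_0$. Regard $\Omega_0$ and $\Omega_1$ as probability spaces, and let $W_{ij}$ be the operators between them with kernel $W$. By the definitions of $\pi$ and $\zeta$, each of $2nW_{00}$, $nW_{01}$, $nW_{10}$ and $nW_{11}$ sends $\one$ to within $O(\zeta^{1/4})$ of $\one$. As $W$ is bounded, replacing $\pi$ by the indicator changes the operators above by $O(\zeta^{1/4})$. They become
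\[2nW_{00},\qquad(nW_{01})(nW_{11})(nW_{10})\qquad\text{and}\qquad J\]
on $L^2(\Omega_0)$, and zero on $L^2(\Omega_1)$.

The kernel of the second operator at $(x,y)$ is at most $n\cdot\big((nW_{01})(nW_{11})\one\big)(x)$. Truncating it at $n$ therefore changes it by $O(\zeta^{1/4})$, and makes it $n$ times a graphon. Now Lemma~\ref{lem:key}(a) applies on $L^2(\Omega_0)$, with $D=O(\zeta^{1/4})$. On $L^2(\Omega_1)$, the polynomial $q$ acts as its constant term. This term is non-positive, as one sees by applying Lemma~\ref{lem:key}(a) with $P=Q=J$ and $X=0$ to a vector orthogonal to $\one$. Hence $\tilde q\preceq O(\zeta^{1/4})I$. Since $\zeta=O(1)$, we can choose $K_3$ so that $\tilde q^{\,5}\preceq K_3\zeta I$. Then $\Lambda\leq0$, and so $t(H,W)\leq\alpha$.

Suppose instead that $F$ is solvable. Take the model from Lemma~\ref{lem:key}(b), and identify each of $\Omega_0,\Omega_1$ with $[0,1]$ by rescaling. Let $W^\varepsilon$ be $W_\cR+\varepsilon U$ on $\Omega_0\times\Omega_0$, be $W_\cG$ on $\Omega_1\times\Omega_1$, and be the indicator of $\bigcup_xV_x\times V_x$ between $\Omega_0$ and $\Omega_1$. When $\varepsilon=0$, every vertex has the same degrees into $\Omega_0$ and $\Omega_1$ as it has in $W^\circ$. So the density of each rooted coloured tree is constant on each half, and is the same as in $W^\circ$. The derivative of any forest density at $\varepsilon=0$ is therefore a multiple of $\iint U=0$, and each forest has density $t(\cdot,W^\circ)+O(\varepsilon^2)$.

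View $a$ as a function supported on $\Omega_0$. By \eqref{eq:U}, we have $\pi=\one_{\Omega_0}-2\varepsilon a$, so $\pi\bar\pi=2\varepsilon a+O(\varepsilon^2)$ and $\zeta=O(\varepsilon^2)$. At $\varepsilon=0$, the operators substituted into $q$ are those of the model, so $\tilde qa=\lambda a$. Thus $\Lambda(W^\varepsilon)=4\lambda^5\|a\|^2\varepsilon^2+O(\varepsilon^3)$. By Lemma~\ref{lem:forest}, we have $t(H,W^\varepsilon)>\alpha$ for small $\varepsilon$.
\end{proof}

\end{document}
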